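\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Cofinite subgroups of amenable linear groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bader, Caprace, Gelander and Mozes proved that, in a finite product of amenable linear locally compact groups, closed subgroups of finite covolume are cocompact. We give a short proof of their theorem. A Frattini argument, proved by counting balls in a conjugacy class, takes the place of Pink's structure theory of compact linear groups. The Archimedean case, which includes Mostow's theorem, is obtained from the doubling property of Euclidean balls.
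\end{abstract}

AMS Mathematics Subject Classification: 22E40, 22D05, 20G25.

Keywords: finite covolume, amenable groups, linear groups, local fields.

\tableofcontents

\section{Introduction}

By a theorem of Mostow \cite{Mostow}, a homogeneous space of a solvable Lie group is compact as soon as it has a finite invariant measure. The following terminology comes from \cite{BCGM}.

\begin{defn}
A closed subgroup $H$ of a locally compact group $G$ is \textbf{cofinite} if there is a $G$-invariant Radon probability measure on $G/H$. The group $G$ has \textbf{property (M)} if $G/H$ is compact whenever $H$ is cofinite. It is \textbf{linear} over a locally compact field $k$ if it admits a continuous injective homomorphism to some $\GL_d(k)$; the image need not be closed.
\end{defn}

Bader, Caprace, Gelander and Mozes found metabelian groups without property (M), and showed that there is no such example among linear groups. Our purpose is to give a simpler proof of the latter result.

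\begin{thm}[{\cite[Theorem~1.7]{BCGM}}]\label{thm:main}
Let $G_1,\dots,G_n$ be amenable locally compact groups, with $G_i$ linear over a locally compact field $k_i$. Then $G_1\times\dots\times G_n$ has property (M).
\end{thm}

No countability assumption is made, and the fields may have different characteristics. For non-Archimedean fields, the difficulty is concentrated in the following statement, a form of the structure theorem in \cite[\S5.12]{BCGM}.

\begin{thm}\label{thm:structure}
An amenable locally compact group which is linear over a non-Archimedean local field has an open normal subgroup which is a directed union of compact open subgroups.
\end{thm}

The proof in \cite{BCGM} starts from the description of closed amenable linear groups by Guivarc'h--R\'emy \cite{GR}. In characteristic zero it then uses Chevalley's theorem on derived Lie algebras. In positive characteristic it uses Pink's theory of compact linear groups \cite{Pink}, its refinement in \cite{CS}, and the Tits alternative. None of these is needed here. We show that a subgroup generated by finitely many conjugates of a small compact open subgroup is compact, by checking that its generators have finite conjugacy classes modulo a compact normal subgroup. In characteristic zero this takes a few lines. In positive characteristic it follows, once a unipotent kernel has been divided out, from the next observation, which is the main new ingredient.

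\begin{prop}\label{prop:Frattini}
Let $k$ be a non-Archimedean local field, $Q\le \GL_d(k)$ a compact subgroup and $V$ a closed normal subgroup of $Q$. If $t\in V$ is diagonalizable over $\bar k$, then $V\cdot C_Q(t)$ has finite index in $Q$.
\end{prop}

The statement is modelled on the Frattini argument for finite groups. It holds because $y\mapsto yty\inv$ maps the $Q$-conjugacy class of $t$ into its $V$-conjugacy class, and is bi-Lipschitz near $t$.

For Archimedean fields, Theorem~\ref{thm:main} comes down to Mostow's theorem for amenable Lie groups. Other proofs of Mostow's theorem appear in \cite[Theorem~3.1]{Raghu} and \cite{Gelander}. The closest to ours is that of Benoist--Quint \cite[Proposition~3.4]{BQ}, on which \cite{BCGM} relies; it also exploits actions of $\RR^d$, through a property called strong minimality. We shall use the following.

\begin{prop}\label{prop:abelian}
Let $G$ be a Lie group, $A$ a closed connected abelian normal subgroup and $H$ a cofinite subgroup. Then the $A$-orbits in $G/H$ are relatively compact.
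\end{prop}

We claim no novelty for this statement. The direct proof given below adapts the argument of Calabi and Yau that a complete non-compact manifold of non-negative Ricci curvature has infinite volume (see \cite{Yau}).

Several ideas are retained from earlier work, and are proved again here. The two lemmas in \S\ref{sec:reductions} are variants of results in \cite[\S\S5.3, 5.4, 5.7]{BCGM}, and the choice of a compact open subgroup with minimal Zariski closure comes from \cite[\S5.10]{BCGM}. Lemma~\ref{lem:Furstenberg} is Furstenberg's argument \cite{Furstenberg}. Step~3 of \S\ref{sec:proof} is an easy case of \cite[Corollary~4.1]{CM}.

\section{Preliminaries on locally compact groups}

\subsection{Standard facts}

Besides the basic properties of Haar measure and amenability, and van Dantzig's theorem, we use the following textbook results.

\begin{enumerate}[(F1)]
\item A non-discrete locally compact field is $\RR$, $\CC$, or a finite extension of $\QQ_p$ or of $\FF_p(\!(T)\!)$ \cite[Ch.~I]{Weil}.

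\item A locally compact group which is linear over $\CC$ is a Lie group, and a connected amenable semisimple Lie group is compact \cite[\S8]{Bourbaki}, \cite[\S4.1]{Zimmer}.

\item Closed subgroups of $\GL_d(\QQ_p)$, and their quotients by closed normal subgroups, are $p$-adic Lie groups. An automorphism of a $p$-adic Lie group which is trivial on the Lie algebra is trivial on an open subgroup \cite[\S\S4, 7, 8]{Bourbaki}.

\item In a connected reductive group over an algebraically closed field, the set of semisimple elements contains a non-empty Zariski-open subset \cite[11.10 and 13.17]{Borel}.

\item (Dietzmann's lemma.) A group is finite if it is generated by finitely many elements, each having finite order and finitely many conjugates \cite[\S14.5]{Robinson}.
\end{enumerate}

For a non-Archimedean local field $k$, we write $\oo$ for the ring of integers, $\pi$ for a uniformizer and $p$ for the residue characteristic. Every compact subgroup of $\GL_d(k)$ preserves a lattice, so it is conjugate into $\GL_d(\oo)$. The congruence subgroups
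$$K_j=1+\pi^jM_d(\oo)\qquad (j\ge1)$$
are open normal pro-$p$ subgroups of $\GL_d(\oo)$ with trivial intersection.

\subsection{Two reduction lemmas}\label{sec:reductions}

When $H\le G$ is cofinite, we write $X=G/H$, and denote by $x$ the base point and by $\mu$ the invariant probability measure. Non-empty open subsets of $X$ have positive measure. An orbit of an open subgroup of $G$ is open, and is a homogeneous space of that subgroup with a finite invariant measure.

\begin{lem}\label{lem:extensions}
Let $G$ be a locally compact group and $N$ a closed normal subgroup.
\begin{enumerate}[(i)]
\item If $N$ is open and has (M), then $G$ has (M).
\item If $G/N$ has (M), then every cofinite subgroup $H\le G$ for which $Nx$ is relatively compact is cocompact.
\item If $G=G_1\times G_2$, where both factors have (M) and $G_1$ is totally disconnected, then $G$ has (M).
\end{enumerate}
\end{lem}

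\begin{proof}
(i) The $N$-orbits in $X$ are compact. They are permuted transitively by $G$, so they all have the same positive measure and are finite in number.

(ii) Put $H'=\overline{NH}$. The image of $\mu$ makes $G/H'$ a homogeneous space of $G/N$ of finite measure. Hence $G=CH'$ for a compact set $C$. Since $H'x=\overline{Nx}$ is compact, so is $X=CH'x$.

(iii) Let $U\le G_1$ be a compact open subgroup. By (ii), applied to $U\times G_2$ and its normal subgroup $U$, the orbit $(U\times G_2)x$ is compact. Thus $G_2x$ is relatively compact, and (ii) applies to $G$ with $N=G_2$.
\end{proof}

\begin{lem}\label{lem:union}
Let $O$ be a locally compact group, linear over a non-Archimedean local field $k$. If $O$ is a directed union of compact open subgroups, then $O$ has (M).
\end{lem}

\begin{proof}
Say $O$ injects in $\GL_d(k)$, and put $D=[\GL_d(\oo):K_1]$. Every compact subgroup of $O$ has an open normal pro-$p$ subgroup of index at most $D$. Hence the index of any of its open subgroups has the form $p^ab$ with $1\le b\le D$.

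Let $X=O/H$ with $H$ cofinite. Fix a member $U$ of the directed family, and let $P$ range over the members containing $U$. Up to a scalar, the restriction of $\mu$ to $Px$ is the image of the Haar measure of $P$. Therefore
$$
\frac{\mu(Px)}{\mu(Ux)}=\frac{[P:U]}{[P\cap H:U\cap H]}\in\Big\{p^a\,\frac{b}{b'}\ \Big|\ a\in\ZZ,\ b,b'\in\{1,\dots,D\}\Big\}.
$$
Only finitely many such numbers lie between $1$ and $1/\mu(Ux)$, so we may choose $P$ with $\mu(Px)$ maximal. For every member $P'\ge P$, the open set $P'x\setminus Px$ is null, hence empty. Thus $X=Px$ is compact.
\end{proof}

\section{Amenable Lie groups}

In this section we prove Proposition~\ref{prop:abelian} and deduce the Archimedean case of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:abelian}]
Since $A$ is normal, it suffices to consider the orbit $Ax$. Fix a Euclidean norm on the Lie algebra of $A$, and let $B_r\subset A$ be the exponential of the closed ball of radius $r>0$. The sets $B_r$ are compact and symmetric, they exhaust $A$, each of them generates $A$, and $B_rB_s=B_{r+s}$.

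Let $K\subset G$ be a compact symmetric identity neighbourhood, and put $Z=K^2x$. There are constants $c\geq 1$, $m\geq 1$ and $\delta>0$ such that, for all $r>0$:
\begin{enumerate}[(a)]
\item $KB_r\subset B_{cr}K$;
\item $B_{3c^2r}$ is covered by $m$ translates of $B_r$;
\item $\mu(Kz)\ge\delta$ for all $z\in Z$.
\end{enumerate}
For (a), let $c$ bound the norms of the adjoint action of $K$ on the Lie algebra of $A$. Property (b) holds for Euclidean balls, by scaling. For (c), note that $K'=\bigcap_{g\in K^2}g\inv Kg$ is an identity neighbourhood by compactness, and that $Kgx\supset gK'x$ for all $g\in K^2$.

Suppose that $Ax$ is not relatively compact, and let $r>0$. The set $Ax\cap B_{2cr}Z$ contains $x$ and is not all of $Ax$, so it is not stable under the generating set $B_r$. Hence there is a point
$$y\in Ax\quad\text{with}\quad y\in B_{3cr}Z\setminus B_{2cr}Z.$$
The set $B_rKy$ lies in $AKx$, because $A$ is normal. It is disjoint from $B_rKx$, since otherwise $y\in KB_{2r}Kx\subset B_{2cr}Z$.

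On the other hand, $B_{3cr}y$ contains a point $z\in Z$, and (a) gives $Kz\subset B_{3c^2r}Ky$. By (b) and (c),
$$
\delta\le\mu(B_{3c^2r}Ky)\le m\,\mu(B_rKy)\le m\,\mu(AKx\setminus B_rKx).
$$
The last term tends to $0$ as $r\to\infty$, because $\mu$ is finite and the sets $B_rKx$ increase to $AKx$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:Lie}
Amenable Lie groups have property (M).
\end{cor}

\begin{proof}
We argue by induction on the dimension. By Lemma~\ref{lem:extensions}(i), we may take the group $G$ to be connected. If its solvable radical is trivial, then $G$ is compact by (F2). Otherwise, let $A$ be the closure of the last non-trivial term of the derived series of the radical. This is a connected abelian normal subgroup of positive dimension, so $G/A$ has (M) by induction. Now apply Proposition~\ref{prop:abelian} and Lemma~\ref{lem:extensions}(ii).
\end{proof}

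\section{Linear groups over non-Archimedean fields}

We now prove Proposition~\ref{prop:Frattini} and Theorem~\ref{thm:structure}, and then assemble the proof of Theorem~\ref{thm:main}. Until \S\ref{sec:end}, the field $k$ is a non-Archimedean local field.

\subsection{A Frattini argument for compact linear groups}

\begin{proof}[Proof of Proposition~\ref{prop:Frattini}]
We may assume that $Q\le\GL_d(\oo)$. The maximum norm on $M_d(k)$ is then an ultrametric norm invariant under conjugation by $Q$. Let $t^Q$ and $t^V$ denote the conjugacy classes of $t$ under $Q$ and $V$. Let $\nu$ be the image of the Haar probability measure of $Q$ under $g\mapsto gtg\inv$. The preimage of $t^V$ under this map is the closed subgroup $VC_Q(t)$, so it is enough to show that $\nu(t^V)>0$.

Since $t^Q\subset V$, the formula $F(y)=yty\inv$ defines a map $F\colon t^Q\to t^V$.

\begin{claim*}
There are a closed ball $Y$ of $t^Q$ around $t$, of positive radius, and a constant $c\in(0,1)$ such that $\|F(y)-F(y')\|\ge c\,\|y-y'\|$ for all $y,y'\in Y$.
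\end{claim*}

Let $f$ be the minimal polynomial of $t$. Its roots are simple, so $f'(t)$ is invertible. Consider the analytic map
$$\Phi(y)=\big(yty\inv,\,f(y)\big),$$
defined near $t$ in $M_d(k)$. The first component of $d\Phi_t(z)$ is $z-tzt\inv$. If this vanishes, then $z$ commutes with $t$, and the second component equals $f'(t)z$. Hence $d\Phi_t$ is injective. As $y,y'\to t$, we have
$$\Phi(y)-\Phi(y')=d\Phi_t(y-y')+o(\|y-y'\|),$$
so $\|\Phi(y)-\Phi(y')\|\ge c\|y-y'\|$ near $t$, for some $c\in(0,1)$. The claim follows, since $f$ vanishes on $t^Q$.

\medskip
For each $r>0$, the closed balls of radius $r$ of $t^Q$ form a finite partition, whose members are permuted transitively by $Q$. Let $v(r)>0$ be their common measure. A ball of radius $r$ in $M_d(k)$ is the union of at most $m$ balls of radius $cr$, with $m$ independent of $r$. Hence $v(r)\le m\,v(cr)$.

For small $r$, the set $Y$ is a disjoint union of $\nu(Y)/v(r)$ balls of radius $r$. Choose a point in each of them. By the claim, their images under $F$ are points of $t^V$ at mutual distances greater than $cr$. The closed $cr$-neighbourhood of $t^V$ in $t^Q$ therefore has measure at least
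$$\frac{\nu(Y)}{v(r)}\,v(cr)\ \ge\ \frac{\nu(Y)}{m}.$$
Since $t^V$ is compact, letting $r\to0$ gives $\nu(t^V)\ge\nu(Y)/m>0$.
\end{proof}

\subsection{Irreducible representations of amenable groups}

The next lemma is the only place where amenability enters the proof of Theorem~\ref{thm:structure}.

\begin{lem}\label{lem:Furstenberg}
Let $O$ be an amenable locally compact group acting continuously and linearly on a non-zero finite-dimensional $k$-vector space $W$, with $|\det|=1$. If every finite index subgroup of $O$ acts irreducibly, then the image of $O$ in $\GL(W)$ is relatively compact.
\end{lem}

\begin{proof}
Let $\nu$ be an $O$-invariant probability measure on $\PP(W)$. Among the projective subspaces of positive measure, those of least dimension have null pairwise intersections. Hence only finitely many of them have a given measure, and each of them is stabilized by a finite index subgroup of $O$. By irreducibility, all proper subspaces are null.

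Suppose that the image of $O$ is unbounded. Then there are $g_n\in O$ and scalars $\lambda_n$ with $|\lambda_n|\to\infty$ such that $\lambda_n\inv g_n$ converges to a non-zero endomorphism $a$. We have $\det a=0$. Off the null set $\PP(\ker a)$, the maps $g_n$ converge pointwise to $a$. By dominated convergence $\nu=a_*\nu$, so $\nu$ is carried by the proper subspace $\PP(aW)$, a contradiction. Thus the image is bounded, and it is relatively compact because $|\det|=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}\label{sec:proof}

We view $G$ as a subgroup of $\GL_d(k)$, keeping its own topology; the two topologies agree on the compact subsets of $G$. Zariski closures are taken in $\GL_d(\bar k)$. In characteristic zero, we restrict scalars and assume that $k=\QQ_p$.

\medskip\noindent
\emph{Step 1: the open normal subgroup.}
The group $G$ is totally disconnected, so it has compact open subgroups. Intersecting one with $K_1$, we obtain one which is pro-$p$. Among the compact open pro-$p$ subgroups, choose $U$ whose Zariski closure $L$ is minimal. Every open subgroup of $U$ is then Zariski-dense in $L$. This applies to $U\cap L^\circ$, so $L$ is connected. For $g\in G$, the group $U\cap gUg\inv$ is Zariski-dense in both $L$ and $gLg\inv$, so these two groups are equal.

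Let $O$ be the subgroup generated by all conjugates of $U$. It is open and normal in $G$, it is amenable, and it is contained in $L$. Every open subgroup of $O$ is Zariski-dense in $L$.

Fix $g_1,\dots,g_n\in G$, and put
$$\Sigma=U\cup g_1Ug_1\inv\cup\dots\cup g_nUg_n\inv,\qquad E=\langle\Sigma\rangle.$$
The group $O$ is the directed union of the open subgroups of this form, so it remains to show that $E$ is compact.

\medskip\noindent
\emph{Step 2: $E$ is bounded.}
Choose a composition series for the action of $O$ on $k^d$. In characteristic $p$, we first replace $k$ by a finite extension, so that the composition factors are absolutely irreducible. The finite index subgroups of $O$ are Zariski-dense in the connected group $L$, so they act irreducibly on each factor. Moreover $|\det|=1$ on each factor, because $O$ is generated by compact subgroups. By Lemma~\ref{lem:Furstenberg}, the group $O$ preserves a lattice in each factor.

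In a suitable basis, the elements of $O$ are therefore block upper triangular, with diagonal blocks invertible over $\oo$. Rescaling the basis block by block leaves the diagonal blocks unchanged, and can be used to make the other blocks integral on the compact set $\Sigma$. We may thus assume that $E\le\GL_d(\oo)$.

\medskip\noindent
\emph{Step 3: $E$ has a compact open normal subgroup.}
The sets $\Sigma U\Sigma\cap K_j$ are compact in $G$ and decrease to $\{1\}$. Hence one of them is contained in the open set $U$. For this $j$, put $V=U\cap K_j$. For all $\sigma\in\Sigma=\Sigma\inv$ we have
$$\sigma V\sigma\inv\subset\Sigma U\Sigma\cap K_j\subset V,$$
so $V$ is a compact open normal subgroup of $E$. It is Zariski-dense in $L$ by Step~1. The discrete group $\Gamma=E/V$ is generated by the image of $\Sigma$, which is a finite set of elements of $p$-power order. We must show that $\Gamma$ is finite.

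\medskip\noindent
\emph{Step 4: characteristic zero.}
Let $Q$ be the closure of $E$ in $\GL_d(\ZZ_p)$. Then $V$ is a closed normal subgroup of $Q$, and $\Gamma\le Q/V$. Let $\mathfrak v\subset\mathfrak q\subset M_d(\QQ_p)$ be the Lie algebras of $V$ and $Q$. The condition
$$gzg\inv-z\in\mathfrak v\quad\text{for all }z\in\mathfrak q$$
is Zariski-closed in $g$. It holds for $g\in V$, because $V$ acts trivially on $Q/V$ by conjugation. By Zariski density it holds for all $g\in E$. Thus each element of $\Gamma$ acts trivially on the Lie algebra $\mathfrak q/\mathfrak v$ of $Q/V$. By (F3) it centralizes an open subgroup of the compact group $Q/V$, so it has finitely many conjugates. By (F5), the group $\Gamma$ is finite.

\medskip\noindent
\emph{Step 5: characteristic $p$.}
Let $\rho\colon L\to\GL_d(\bar k)$ be the homomorphism taking a matrix to its block diagonal part. The connected algebraic group $\rho(L)$ is irreducible on each block. Its unipotent radical therefore acts trivially on each block, so $\rho(L)$ is reductive. Let $Q$ be the closure of $\rho(E)$ in $\GL_d(\oo)$; it contains $\rho(V)$ as a closed normal subgroup.

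Let $\sigma\in\Sigma$. The coset $\rho(\sigma V)$ is Zariski-dense in $\rho(L)$, so by (F4) it contains an element $s$ which is diagonalizable over $\bar k$. Let $q$ be a power of $p$ with $\sigma^q\in V$, and put $t=s^q\in\rho(V)$. Since $\lambda\mapsto\lambda^q$ is injective on $\bar k$, the matrices $s$ and $t$ have the same eigenspaces, hence the same centralizer. By Proposition~\ref{prop:Frattini}, the group $\rho(V)C_Q(s)$ has finite index in $Q$. It follows that the image of $\sigma$ in $Q/\rho(V)$ has finitely many conjugates. By (F5), the group $\rho(E)/\rho(V)$ is finite.

The kernel of $\Gamma\to\rho(E)/\rho(V)$ thus has finite index in $\Gamma$, and is finitely generated. It is also a quotient of the unitriangular group $E\cap\ker\rho$, which is nilpotent and, in characteristic $p$, torsion. Hence this kernel is finite, and so is $\Gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

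If $k_i$ is discrete or Archimedean, then $G_i$ is a Lie group, by (F2) in the second case. The product of all such factors is an amenable Lie group, so it has (M) by Corollary~\ref{cor:Lie}.

By (F1), each remaining factor is linear over a non-Archimedean local field, and in particular totally disconnected. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:union}, it has an open normal subgroup with (M). Hence it has (M) itself, by Lemma~\ref{lem:extensions}(i). Adjoining these factors one at a time by Lemma~\ref{lem:extensions}(iii), we conclude that $G_1\times\dots\times G_n$ has (M). \qed

\end{document}
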